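\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Loc}{{\rm Loc}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Covering and the ultrafilter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $2^\kappa$ is the least cardinal $\delta\geq\fu_\kappa$ such that $\cf([\delta]^\sigma,\subseteq)=\delta$ for all infinite $\sigma\leq\kappa$, unless $\kappa$ is a regular limit cardinal or the successor of one. Under Shelah's Strong Hypothesis it follows that, outside these exceptions, $\fu_\kappa<2^\kappa$ iff $\cf(\fu_\kappa)\leq\kappa$.
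\end{abstract}

\maketitle

\section{Introduction}

When can a uniform ultrafilter over $\kappa$ be generated by fewer than $2^\kappa$ sets? Kunen asked this for $\kappa=\aleph_1$. We consider the question at the other uncountable cardinals, with no restriction on the size of the continuum or on the kind of ultrafilter.

\begin{definition}
The ultrafilter number. \newline
Let $\U$ be an ultrafilter over an infinite cardinal $\kappa$.
\begin{enumerate}
\item[$(\aleph)$] $\U$ is uniform if its members have size $\kappa$. A base of $\U$ is a subfamily which is coinitial under inclusion, and $\Ch(\U)$ is the least size of a base.
\item[$(\beth)$] $\fu_\kappa$ is the least value of $\Ch(\U)$ for uniform $\U$. It is always above $\kappa$.
\item[$(\gimel)$] $\U$ is $(\sigma,\tau)$-regular if there are $B_\xi\in\U$ for $\xi<\tau$ such that each point belongs to $B_\xi$ for fewer than $\sigma$ indices $\xi$.
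\end{enumerate}
\end{definition}

Three methods are known to give $\fu_\kappa<2^\kappa$. The first works at regular limit cardinals: $\fu_\kappa=\kappa^+<2^\kappa$ is consistent for $\kappa=\aleph_0$ \cite{BL} and for supercompact $\kappa$ \cite{BFFM}. The second works at singular cardinals and rests on a failure of the singular cardinal hypothesis, see \cite{GSu}, \cite{GS} and \cite{GGS}. The third, due to Raghavan and Shelah \cite{RS}, reaches successor cardinals such as $\aleph_{\omega+1}$. There one adds $\mu$ Cohen reals in the presence of an indecomposable ultrafilter, where $\mu$ is singular of cofinality below $\kappa$, and obtains $\fu_\kappa\leq\mu<2^\kappa$.

In the last two methods the bound on $\fu_\kappa$ is a cardinal whose small subsets cannot be covered economically. We show that this is unavoidable.

\begin{definition}
Covered cardinals. \newline
Let $\kappa$ be an infinite cardinal.
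\begin{enumerate}
\item[$(\aleph)$] A cardinal $\delta>\kappa$ is $\kappa$-covered if $\cf([\delta]^\sigma,\subseteq)=\delta$ for every infinite $\sigma\leq\kappa$.
\item[$(\beth)$] SSH is the statement that, for every $\kappa$, each cardinal of cofinality above $\kappa$ is $\kappa$-covered.
\item[$(\gimel)$] $\kappa$ is exceptional if it is $\aleph_0$, a weakly inaccessible cardinal, or the successor of one of these.
\end{enumerate}
\end{definition}

Note that $2^\kappa$ is always $\kappa$-covered. SSH is the covering form of Shelah's Strong Hypothesis \cite{Sk}. It follows from GCH, it is preserved by ccc forcing, and it holds if $0^\sharp$ does not exist. The following theorem is proved in ZFC.

\begin{theorem}
\label{main} The main theorem. \newline
Assume that $\delta$ is $\kappa$-covered and $\fu_\kappa\leq\delta<2^\kappa$. Let $\nu$ be the least cardinal with $2^\nu>\delta$. Then $\nu$ is $\aleph_0$ or weakly inaccessible, and $\kappa\in\{\nu,\nu^+\}$. \newline
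Hence, if $\kappa$ is not exceptional, $2^\kappa$ is the least $\kappa$-covered cardinal $\geq\fu_\kappa$.
\end{theorem}

So $\fu_\kappa$ determines $2^\kappa$, through covering numbers, at every double successor, every singular cardinal and every successor of a singular cardinal. In particular, no ccc extension of a model of GCH satisfies $\fu_\kappa=\kappa^+<2^\kappa$ at any of these cardinals.

Garti and Shelah \cite[Question 2.2]{GS} asked whether $\cf(\fu_\kappa)\leq\kappa$ is possible. Under SSH, at a cardinal which is not exceptional, their question turns out to be the same as Kunen's: $\fu_\kappa<2^\kappa$ iff $\cf(\fu_\kappa)\leq\kappa$. In that case $2^\kappa=\fu_\kappa^+$ and $\fu_\kappa\geq\kappa^{+\omega_1}$, so the construction of \cite{RS} is optimal in both respects. With no extra hypothesis, we show that if $\kappa\geq\aleph_2$ and $\fu_\kappa<\aleph_{\omega_1}$ then $2^\kappa<\aleph_{\omega_4}$. In the last section we decide, under SSH, when the dominating number of a singular cardinal $\lambda$ equals $2^\lambda$.

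The examples of the first method show that regular limit cardinals must be left out, since there $\kappa^+$ is $\kappa$-covered. We do not settle the case of their successors, which includes Kunen's original case $\kappa=\aleph_1$.

The proof has two parts. In Section 2 an ultrafilter with a small base is used to dominate functions. In Section 3 we show that $2^\nu>\delta$ forces such an ultrafilter to be regular to some degree, and at the same time prevents domination of the functions from $\nu^{++}$ into $\nu$. These are combined in Section 4.

We write ${}^\tau\sigma$ for the set of functions from $\tau$ into $\sigma$. A function $\varphi$ into a regular cardinal $\tau$ is unbounded mod $\U$ if $\{\beta:\varphi(\beta)\geq\gamma\}\in\U$ for all $\gamma<\tau$. We shall use the theorem of Kunen and Prikry \cite{KP}: if $\sigma$ is regular and $\U$ is uniform over $\sigma^+$, then some function into $\sigma$ is unbounded mod $\U$. For pcf theory see \cite{AM}.

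\section{Bounding}

In this section and the next we fix an infinite cardinal $\kappa$ and a $\kappa$-covered cardinal $\delta$.

Call an ultrafilter $\U$ \emph{small} if it is uniform over an infinite cardinal $\leq\kappa$ and $\Ch(\U)\leq\delta$. If $\U$ is small, $\tau\leq\kappa$ is regular and a function into $\tau$ is unbounded mod $\U$, then the image of $\U$ under this function is a small ultrafilter over $\tau$.

Fix a sufficiently large regular $\Theta$. By a \emph{model} we mean an $M\prec H(\Theta)$ of size $\delta$ such that $\delta+1\subseteq M$ and
\begin{center}
every infinite $X\subseteq M$ of size at most $\kappa$ \\ is contained in some $Y\in M$ with $|Y|=|X|$.
\end{center}
Every subset of $H(\Theta)$ of size at most $\delta$ is contained in a model. To see this, take the union of an increasing chain $(M_i:i<\kappa^+)$ of elementary submodels of size $\delta$, in which $M_{i+1}$ includes a cofinal subset of $[M_i]^\sigma$ for each infinite $\sigma\leq\kappa$.

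A member of a model $M$ which has size at most $\delta$ is a subset of $M$. In particular, if $\U\in M$ is small then $\U\cap M$ is a base of $\U$.

\begin{definition}
Two characteristics. \newline
Let $\sigma$ be regular.
\begin{enumerate}
\item[$(\aleph)$] $\fd(\sigma,\tau)$ is the least size of a cofinal subset of ${}^\tau\sigma$ in the pointwise order.
\item[$(\beth)$] For regular $\tau>\sigma$, $\fr(\sigma,\tau)$ is the least size of a family of unbounded subsets of $\tau$ such that every $f\in{}^\tau\sigma$ is bounded on some member of the family.
\end{enumerate}
\end{definition}

If one of these numbers is at most $\delta$ and $\sigma,\tau\leq\kappa$, then by elementarity every model includes a witnessing family.

The first lemma combines known arguments: the regularity argument of Kanamori \cite{Ka}, and the treatment of clubs by Cummings and Shelah \cite{CS} and by Raghavan and Shelah \cite{RStwo}.

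\begin{lemma}
\label{clubs} Let $\W$ be a small ultrafilter over a regular uncountable $\tau$.
\begin{enumerate}
\item[$(a)$] Either $\W$ is $(\omega,\tau)$-regular, or some small ultrafilter over $\tau$ extends the club filter.
\item[$(b)$] $\fd(\tau,\tau)\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider only clubs containing $0$. For a club $C$ let $\pi_C(\beta)=\max(C\cap(\beta+1))$. If $C'\subseteq C$ then $\pi_{C'}\leq\pi_C$.

For $(b)$ it suffices to find $\delta$ unbounded sets such that every club includes one of them. Indeed, if an unbounded set $A$ consists of closure points of $f\in{}^\tau\tau$, then $\gamma\mapsto\min(A\setminus(\gamma+1))$ dominates $f$.

\emph{Case 1}: There is a club $C$ such that $\pi_{C'}=\pi_C$ mod $\W$ for every club $C'\subseteq C$.

Then the image of $\W$ under $\pi_C$ is small and extends the club filter. A base of this ultrafilter is the family needed for $(b)$.

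\emph{Case 2}: Otherwise.

Given a club $C_0$, build a decreasing sequence of clubs $(C_\xi:\xi<\tau)$ such that $A_\xi=\{\beta:\pi_{C_{\xi+1}}(\beta)<\pi_{C_\xi}(\beta)\}\in\W$ for all $\xi$. A nonincreasing sequence of ordinals drops only finitely often, so $\W$ is $(\omega,\tau)$-regular.

Let $M$ be a model containing $\W$, chosen independently of $C_0$. For $n<\omega$ pick $B_n\in\W\cap M$ with $B_n\subseteq A_n$. Cover $\{B_n:n<\omega\}$ by a countable family $Y\in M$ of unbounded subsets of $\tau$. The set $D$ of common limit points of the members of $Y$ is unbounded and belongs to $M$.

We claim that $D\subseteq C_0$. Given $\alpha\in D$, take $n$ with $\pi_{C_n}(\alpha)=\pi_{C_{n+1}}(\alpha)$, and call this ordinal $\gamma$. If $\gamma<\alpha$, there is $\beta\in B_n\cap(\gamma,\alpha)$, and then $\pi_{C_n}(\beta)=\gamma=\pi_{C_{n+1}}(\beta)$. This contradicts $\beta\in A_n$. So $\alpha=\gamma\in C_0$.
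\end{proof}

Our next aim is to bound $\fr(\sigma,\tau)$. The following property is what the argument needs.

\begin{definition}
Branching ultrafilters. \newline
Let $\sigma<\tau$ be regular and let $\W$ be uniform over $\tau$. We call $\W$ $\sigma$-branching if there are sequences $s_\beta$ of ordinals below $\tau$, one for each $\beta<\tau$ and each of length at most $\sigma$, with the following property. For every $B\in\W$ there are $\zeta<\sigma$ and $\gamma<\tau$ such that, for unboundedly many $\alpha<\tau$, the set
$$
\{\beta\in B: s_\beta(\zeta)=\alpha\text{ and }s_\beta(\zeta')<\gamma\text{ for all }\zeta'<\zeta\}
$$
is unbounded in $\tau$.
\end{definition}

\begin{claim}
\label{branch} Each of the following implies that $\W$ is $\sigma$-branching.
\begin{enumerate}
\item[$(a)$] $\W$ is $(\omega,\tau)$-regular.
\item[$(b)$] $\W$ extends the club filter, and there are sets $u_\beta\subseteq\beta$ of size at most $\sigma$ such that $\beta\mapsto\sup u_\beta$ is unbounded mod $\W$.
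\end{enumerate}
\end{claim}

\begin{proof}
$(a)$ Let $(B_\xi:\xi<\tau)$ witness regularity, and let $s_\beta$ enumerate the finite set $\{\xi:\beta\in B_\xi\}$ increasingly. Fix $B\in\W$. For $\zeta<\omega$ let $A_\zeta$ be the set of $\alpha$ such that $s_\beta(\zeta)=\alpha$ for unboundedly many $\beta\in B$. Since $B\cap B_\alpha$ is unbounded, every $\alpha$ lies in some $A_\zeta$.

Let $\zeta$ be least with $A_\zeta$ unbounded, and let $\gamma$ be a strict bound of $\bigcup_{\zeta'<\zeta}A_{\zeta'}$. Fix $\alpha\in A_\zeta$. As $\alpha$ has fewer than $\tau$ finite subsets, unboundedly many $\beta\in B$ with $s_\beta(\zeta)=\alpha$ share the same $s_\beta\rest\zeta$. Its entries belong to the earlier sets $A_{\zeta'}$, so they are below $\gamma$.

$(b)$ Let $s_\beta$ enumerate $u_\beta$. Fix $B\in\W$, and let $B(\zeta,\gamma)$ be the set of $\beta\in B$ for which $s_\beta(\zeta)$ is defined and at least $\gamma$. For each $\gamma$ the set $\bigcup_{\zeta<\sigma}B(\zeta,\gamma)$ is in $\W$, hence stationary. As $\sigma<\tau$, there is $\zeta$ such that $B(\zeta,\gamma)$ is stationary for all $\gamma$. Take the least such $\zeta$.

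Choose $\gamma$ so that $Z=\bigcup_{\zeta'<\zeta}B(\zeta',\gamma)$ is nonstationary. For each $\gamma'<\tau$, Fodor's lemma applied to $B(\zeta,\gamma')\setminus Z$ gives a suitable $\alpha\geq\gamma'$.
\end{proof}

\begin{theorem}
\label{bound} The bounding theorem. \newline
Let $\W$ be a small $\sigma$-branching ultrafilter over $\tau$, and assume that $\fd(\sigma,\gamma)\leq\delta$ for all $\gamma<\tau$. Then $\fr(\sigma,\tau)\leq\delta$.
\end{theorem}

\begin{proof}
Suppose not. Then for every model $M$ there is a function in ${}^\tau\sigma$ which is unbounded on each unbounded subset of $\tau$ belonging to $M$. Choose models $M_0\subseteq M_1\subseteq M_2$ and such a function $f_i$ for each $M_i$, so that $\W,(s_\beta:\beta<\tau)\in M_0$, $f_0\in M_1$ and $f_1\in M_2$.

Say that $\beta$ \emph{selects} $\alpha$ if $\alpha$ is the first entry of $s_\beta$ with $f_2(\alpha)>f_0(\beta)$. Let $X$ be the set of all $\beta$ which select some $\alpha$ with $f_1(\alpha)>f_0(\beta)$. We shall show that every $B\in\W\cap M_0$ meets both $X$ and its complement. This is absurd, as $\W\cap M_0$ is a base.

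Fix $B$, and let $\zeta,\gamma$ be given by the branching property. Choose $g\in M_0\cap{}^\gamma\sigma$ with $f_2\rest\gamma\leq g$. Any $\zeta$ many values of $g$ are bounded in $\sigma$. Since $\sigma<\tau$, there is therefore an $m<\sigma$ such that for unboundedly many $\alpha$ the set
$$
B_\alpha=\{\beta\in B:s_\beta(\zeta)=\alpha,\text{ and }s_\beta(\zeta')<\gamma,\ g(s_\beta(\zeta'))\leq m\text{ for all }\zeta'<\zeta\}
$$
is unbounded. Let $A$ be the set of all these $\alpha$. Both $A$ and $(B_\alpha:\alpha\in A)$ belong to $M_0$, so $f_0$ is unbounded on each $B_\alpha$.

Working in $M_1$, pick $\beta_\alpha\in B_\alpha$ with $f_0(\beta_\alpha)\geq m$ for each $\alpha\in A$. On some unbounded $A_1\subseteq A$ in $M_1$, the value $f_0(\beta_\alpha)$ is a constant $m_1$. The set $A_2=\{\alpha\in A_1:f_1(\alpha)>m_1\}$ is unbounded, because $f_1$ is unbounded on every tail of $A_1$.

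Working in $M_2$, pick $\beta'_\alpha\in B_\alpha$ with $f_0(\beta'_\alpha)\geq f_1(\alpha)$ for each $\alpha\in A_2$. On some unbounded $A_3\subseteq A_2$ in $M_2$, the value $f_0(\beta'_\alpha)$ is a constant $m_2$. Finally, pick $\alpha\in A_3$ with $f_2(\alpha)>m_2$. We have
$$
m\leq f_0(\beta_\alpha)<f_1(\alpha)\leq f_0(\beta'_\alpha)<f_2(\alpha).
$$
On the first $\zeta$ entries of $s_{\beta_\alpha}$ and of $s_{\beta'_\alpha}$ the function $f_2$ is at most $m$. So both $\beta_\alpha$ and $\beta'_\alpha$ select $\alpha$, and hence $\beta_\alpha\in X$ while $\beta'_\alpha\notin X$.
\end{proof}

For regular $\tau\leq\kappa$, let $\Loc(\sigma,\tau)$ be the following statement. For every model $M$ and every $F:\tau\to M$ there is a sequence $(\Sigma_\beta:\beta\in A)\in M$, with $A$ unbounded in $\tau$, such that $F(\beta)\in\Sigma_\beta$ and $|\Sigma_\beta|<\sigma$ for all $\beta\in A$.

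\begin{lemma}
\label{loc} Let $\tau=\rho^+\leq\kappa$.
\begin{enumerate}
\item[$(a)$] If $\fd(\tau,\tau)\leq\delta$ and $\fr(\cf(\rho),\tau)\leq\delta$, then $\Loc(\rho,\tau)$.
\item[$(b)$] If $\sigma$ is regular, $\Loc(\sigma^+,\tau)$ holds and $\fr(\sigma,\tau)\leq\delta$, then $\Loc(\sigma,\tau)$.
\item[$(c)$] If $\sigma$ is regular, $\Loc(\sigma,\tau)$ holds and $\fd(\sigma,\rho)\leq\delta$, then $\fd(\sigma,\tau)\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Cover the range of $F$ by $\{y_i:i<\tau\}$, enumerated in $M$. Dominate the index of $F(\beta)$ by a function in $M$. This gives an array $(z_{\beta,j}:\beta<\tau,j<\rho)\in M$ with $F(\beta)=z_{\beta,j(\beta)}$ for some $j(\beta)<\rho$. The function $\beta\mapsto j(\beta)$ is below some $j_*<\rho$ on an unbounded $A\in M$. Let $\Sigma_\beta=\{z_{\beta,j}:j<j_*\}$.

$(b)$ Take the sets given by $\Loc(\sigma^+,\tau)$ and list each of them, in $M$, in type $\sigma$. Identify their index set with $\tau$, and bound the position of $F(\beta)$ on an unbounded set in $M$.

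$(c)$ Fix a model $M$ and let $f\in{}^\tau\sigma$. For $\beta<\tau$ choose $F(\beta)\in M\cap{}^\beta\sigma$ with $f\rest\beta\leq F(\beta)$. Apply $\Loc(\sigma,\tau)$. For $\alpha<\tau$ let $\beta=\min(A\setminus(\alpha+1))$ and put $g(\alpha)=\sup\{u(\alpha):u\in\Sigma_\beta\cap{}^\beta\sigma\}$. Then $g\in M\cap{}^\tau\sigma$ and $f\leq g$.
\end{proof}

\section{Regularity}

From now on assume also that $\delta<2^\kappa$, and let $\nu\leq\kappa$ be the least cardinal with $2^\nu>\delta$. Every model includes ${}^{<\nu}2$, and no model includes ${}^\nu2$.

\begin{claim}
\label{tree} The cardinal $\nu$ is regular. There is $T\subseteq{}^{<\nu}2$ of size $\nu$ such that
$$
E=\{x\in{}^\nu2:x\rest\xi\in T\text{ for all }\xi<\nu\}
$$
has more than $\delta$ elements.
\end{claim}

\begin{proof}
Fix a model $M$, and let $x\in{}^\nu2$. If $\nu$ is singular, some $Y\in M$ of size $\cf(\nu)$ contains cofinally many initial segments of $x$. All subsets of $Y$ belong to $M$, since $2^{\cf(\nu)}\leq\delta$. So $x\in M$, and this cannot hold for all $x$.

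Next, for each $x$ there is $T\in M$ of size $\nu$ with $\{x\rest\xi:\xi<\nu\}\subseteq T\subseteq{}^{<\nu}2$. As $2^\nu>\delta$, one $T$ serves more than $\delta$ many $x$.
\end{proof}

Fix $T$ and $E$. Let $\lambda$ be regular with $\nu<\lambda\leq\kappa$, and let $M$ be a model containing $T$ and $E$. A \emph{$\lambda$-chain over $M$} consists of increasing models $M_\alpha\supseteq M$ and points $r_\alpha$, for $\alpha<\lambda$, such that
$$
(r_\beta:\beta<\alpha)\in M_\alpha\quad\text{and}\quad r_\alpha\in E\setminus M_\alpha.
$$
Such a chain is obtained by recursion. A \emph{refutation} for the chain is a partial function $t$ from $\lambda$ into $T$, belonging to $\bigcup_{\alpha<\lambda}M_\alpha$, such that $t(\alpha)\not\subseteq r_\alpha$ for every $\alpha\in\dom(t)$.

\begin{lemma}
\label{step} Let $\mathcal{T}$ be a set of fewer than $\lambda$ refutations. There are $\gamma<\lambda$ and functions $q^0,q^1:[\gamma,\lambda)\to E$ in $M_\gamma$ such that for all $\alpha\in[\gamma,\lambda)$:
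\begin{enumerate}
\item[$(a)$] $q^0(\alpha),q^1(\alpha)$ and $r_\alpha$ are distinct.
\item[$(b)$] If $t\in\mathcal{T}$ and $\alpha\in\dom(t)$, then neither $q^0(\alpha)$ nor $q^1(\alpha)$ extends $t(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal{T}$ is included in some $M_{\gamma_0}$. Cover it by a set $Y\in M_{\gamma_0}$ of fewer than $\lambda$ partial functions from $\lambda$ into $T$. Choose $\gamma\geq\gamma_0$ so that each $t\in Y$ which is not a refutation satisfies $t(\alpha)\subseteq r_\alpha$ for some $\alpha<\gamma$. Then the set $Y'$ of refutations in $Y$ is definable from $Y$ and $(r_\alpha:\alpha<\gamma)$, so $Y'\in M_\gamma$.

For $\alpha\geq\gamma$ let $E_\alpha$ be the set of $x\in E$ which extend no $t(\alpha)$ with $t\in Y'$. The sequence of these sets belongs to $M_\gamma$. Since $r_\alpha\in E_\alpha\setminus M_\gamma$, each $E_\alpha$ is infinite. Choose, in $M_\gamma$, two distinct elements $q^0(\alpha),q^1(\alpha)$ of each $E_\alpha$. They belong to $M_\gamma\subseteq M_\alpha$, so they differ from $r_\alpha$.
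\end{proof}

Call a sequence of refutations $(t_\xi:\xi<\xi_*)$ \emph{free} if, whenever $\eta<\xi$ and $\alpha\in\dom(t_\eta)\cap\dom(t_\xi)$, we have $t_\eta(\alpha)\neq t_\xi(\alpha)$. A free sequence stays free if we append a refutation whose values $t(\alpha)$ are initial segments of $q^0(\alpha)$ or of $q^1(\alpha)$, where $q^0,q^1$ are given by Lemma \ref{step} for the earlier terms. Since $|T|=\nu$, we have:
\begin{equation}
\label{count}
\text{each $\alpha$ lies in the domains of at most $\nu$ terms of a free sequence.}
\end{equation}

We use this count twice. The first use involves no ultrafilter.

\begin{theorem}
\label{nodom} Failure of domination. \newline
Assume that $\nu^{++}\leq\kappa$, and let $\mathcal{G}$ be a set of at most $\delta$ functions from $\nu^{++}$ into $\nu$. Then there is $f:\nu^{++}\to\nu$ such that each $g\in\mathcal{G}$ has a fiber on which $f$ is unbounded. In particular, $\fd(\nu,\nu^{++})>\delta$.
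\end{theorem}

\begin{proof}
Suppose not. Put $\lambda=\nu^{++}$, and take a $\lambda$-chain over a model which includes $\mathcal{G}\cup\{T,E\}$. We build a free sequence of length $\nu^+$ in which every domain is a tail of $\lambda$. These domains have a common point, contrary to \eqref{count}.

At a given stage, let $\gamma$ and $q^0$ be provided by Lemma \ref{step} for the earlier terms. For $\alpha\geq\gamma$ let $f(\alpha)$ be the first place where $q^0(\alpha)$ and $r_\alpha$ differ, and let $f(\alpha)=0$ for $\alpha<\gamma$. Choose $g\in\mathcal{G}$ such that $f$ is bounded on all the fibers of $g$. Define $h\in{}^\nu\nu$ by
$$
h(k)=\sup\{f(\alpha)+1:g(\alpha)=k\}.
$$
Only $\nu$ values of $\alpha$ are needed to compute all these suprema. So there is $\gamma'\in[\gamma,\lambda)$ such that $h$ is definable from $g$, $q^0$ and $(r_\alpha:\alpha<\gamma')$, and hence $h\in M_{\gamma'}$. It follows that $t(\alpha)=q^0(\alpha)\rest h(g(\alpha))$, for $\alpha\geq\gamma$, defines a refutation. This is the next term.
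\end{proof}

For the second use we need a substitute for the tails of $\lambda$ when the underlying cardinal is singular. A recursion of a similar kind is used by Wu \cite{Wu}.

\begin{lemma}
\label{cells} Let $\chi\leq\mu$ be uncountable cardinals with $\chi$ regular, and let $\U$ be uniform over $\mu$. At least one of the following holds:
\begin{enumerate}
\item[$(a)$] $\U$ is $(\omega,\chi)$-regular.
\item[$(b)$] There are disjoint sets $X_j\subseteq\mu$, regular cardinals $\lambda_j\in[\chi,\mu]$ and functions $\varphi_j:X_j\to\lambda_j$, for $j$ in some set $J$, such that
$$
\bigcup_{j\in J}\{\beta\in X_j:\varphi_j(\beta)\geq\gamma_j\}\in\U
$$
for every choice of $\gamma_j<\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu$ is regular, $(b)$ holds with one set and the identity function. So let $\mu$ be singular, and assume that $(b)$ fails. We define successively finer partitions $P_\xi$ of $\mu$ for $\xi<\chi$, each with at most $\chi$ cells. Let $P_0=\{\mu\}$, and take common refinements at limit stages.

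Given $P_\xi$, fix for each cell $X$ of size above $\chi$ a function $\varphi_X:X\to\cf(|X|)$ under which bounded sets have preimages of size less than $|X|$. Call such a cell long if $\cf(|X|)\geq\chi$. As $(b)$ fails, there are ordinals $\gamma_X<\cf(|X|)$ such that the union, over the long cells, of the tails $\{\beta\in X:\varphi_X(\beta)\geq\gamma_X\}$ is not in $\U$. Form $P_{\xi+1}$ as follows:
\begin{itemize}
\item Split each long cell into its tail and the rest.
\item Split each other cell of size above $\chi$ into the fibers of $\varphi_X$.
\item Keep the cells of size at most $\chi$.
\end{itemize}

Let $A_\xi$ be the set of points which are neither in a tail nor in a kept cell. The kept cells have total size at most $\chi<\mu$, so $A_\xi\in\U$. For $\beta\in A_\xi$ the cardinality of the cell of $\beta$ drops at stage $\xi$. Hence each $\beta$ lies in finitely many $A_\xi$.

The cell of $\beta$ at any stage is determined by the finitely many earlier $\xi$ with $\beta\in A_\xi$, together with the index (below $\chi$) of the piece chosen at each of them. So there are never more than $\chi$ cells, the construction goes through, and $(a)$ holds.
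\end{proof}

\begin{theorem}
\label{reg} Regularity of small ultrafilters. \newline
Every small ultrafilter over a cardinal $\mu\geq\nu^{++}$ is $(\nu^+,\nu^{++})$-regular.
\end{theorem}

\begin{proof}
Let $\U$ be such an ultrafilter. We may assume that $(b)$ of Lemma \ref{cells} holds with $\chi=\nu^{++}$. Take a model $M$ containing $\U,T,E$ and $(X_j,\varphi_j:j\in J)$. For each $j$ fix a $\lambda_j$-chain over $M$, with points $r^j_\alpha$. By recursion on $\xi<\nu^{++}$ we choose $B_\xi\in\U$, and for each $j$ a refutation $t^j_\xi$ for the $j$th chain, so that $\dom(t^j_\xi)=\varphi_j[B_\xi\cap X_j]$ and each sequence $(t^j_\xi)_\xi$ is free.

At stage $\xi$ apply Lemma \ref{step} to each chain, obtaining $\gamma_j,q^0_j,q^1_j$. For $\alpha\geq\gamma_j$ and $i<2$, let $p^i_j(\alpha)$ be the initial segment of $q^i_j(\alpha)$ which ends at the first place where $q^0_j(\alpha)$ and $q^1_j(\alpha)$ differ. The two segments are incompatible, so at least one of them is not an initial segment of $r^j_\alpha$. Hence, for some $i<2$,
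$$
\bigcup_{j\in J}\{\beta\in X_j:\varphi_j(\beta)\geq\gamma_j\text{ and }p^i_j(\varphi_j(\beta))\not\subseteq r^j_{\varphi_j(\beta)}\}\in\U.
$$
Choose $B_\xi\in\U\cap M$ inside this set, and let $t^j_\xi=p^i_j\rest\varphi_j[B_\xi\cap X_j]$. Since $B_\xi\in M$, this function belongs to a model of the $j$th chain, so it is a refutation.

If $\beta\in B_\xi\cap X_j$ then $\varphi_j(\beta)\in\dom(t^j_\xi)$. By \eqref{count}, each $\beta$ lies in at most $\nu$ of the sets $B_\xi$.
\end{proof}

\section{Cofinality}

We keep the assumptions of the previous section. Theorem \ref{main} is the conjunction of two impossibility results.

\begin{theorem}
\label{two} Two steps above $\nu$. \newline
There is no small ultrafilter over a cardinal $\geq\nu^{++}$.
\end{theorem}

\begin{proof}
Suppose that $\U$ is one, and let $(B_\xi:\xi<\nu^{++})$ be given by Theorem \ref{reg}. For $\tau\in\{\nu^+,\nu^{++}\}$ the function $\beta\mapsto\sup\{\xi<\tau:\beta\in B_\xi\}$ takes values below $\tau$ and is unbounded mod $\U$. So there are small ultrafilters over $\nu^+$ and $\nu^{++}$, and by \cite{KP} also over $\nu$. Lemma \ref{clubs} gives $\fd(\tau,\tau)\leq\delta$ for $\tau=\nu^+,\nu^{++}$, and also for $\tau=\nu$ if $\nu$ is uncountable. Thus the following two cases are exhaustive.

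\emph{Case 1}: $\fd(\nu,\nu)\leq\delta$.

Let $\tau=\rho^+$, where $\rho$ is $\nu$ or $\nu^+$. By Lemma \ref{clubs}$(a)$ and Claim \ref{branch}, with $u_\beta=\beta$, some small ultrafilter over $\tau$ is $\rho$-branching. As $\fd(\rho,\rho)\leq\delta$, Theorem \ref{bound} gives $\fr(\rho,\tau)\leq\delta$. By Lemma \ref{loc}$(a)$ we obtain $\Loc(\nu,\nu^+)$ and $\Loc(\nu^+,\nu^{++})$. From the first of these and Lemma \ref{loc}$(c)$ we get
$$
\fd(\nu,\nu^+)\leq\delta.
$$

Next, some small ultrafilter over $\nu^{++}$ is $\nu$-branching. By Lemma \ref{clubs}$(a)$ and Claim \ref{branch}$(a)$, we need only consider a small $\W$ which extends the club filter. Theorem \ref{reg} provides sets $B'_\xi\in\W$ witnessing $(\nu^+,\nu^{++})$-regularity, and Claim \ref{branch}$(b)$ applies to $u_\beta=\{\xi<\beta:\beta\in B'_\xi\}$.

Theorem \ref{bound} now gives $\fr(\nu,\nu^{++})\leq\delta$. Parts $(b)$ and $(c)$ of Lemma \ref{loc} yield $\Loc(\nu,\nu^{++})$ and then $\fd(\nu,\nu^{++})\leq\delta$. This contradicts Theorem \ref{nodom}.

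\emph{Case 2}: $\nu=\omega$ and $\fd(\omega,\omega)>\delta$.

Let $\W$ be a small ultrafilter over $\omega_2$, and fix $n:\omega_2\to\omega$ which is unbounded mod $\W$. We first show:
\begin{itemize}
\item[$(*)$] For every model $M$ containing $\W$ and $n$, there is $h\in{}^\omega\omega$ such that $m<h\circ n$ mod $\W$ for all $m\in M\cap{}^{\omega_2}\omega$.
\end{itemize}
Take a nondecreasing $h$ which is not pointwise below any member of $M\cap{}^\omega\omega$. If $h\circ n\leq m$ on some $B\in\W\cap M$, then $h(k)\leq\min\{m(\beta):\beta\in B,\ n(\beta)\geq k\}$ for all $k$. This bound belongs to $M$, a contradiction. So $(*)$ holds.

By Theorem \ref{reg} there are countable sets $v_\beta\subseteq\omega_2$ such that each $\alpha<\omega_2$ lies in $v_\beta$ for $\W$-almost all $\beta$. Enumerate each $v_\beta$ in type at most $\omega$. Let $m_\alpha(\beta)$ be the position of $\alpha$ in $v_\beta$, or $0$ if $\alpha\notin v_\beta$. Apply $(*)$ to a model containing all the functions $m_\alpha$, obtaining $h_0$. Let $u_\beta$ consist of the entries of $v_\beta$ in positions below $h_0(n(\beta))$. Then $u_\beta$ is finite, and each $\alpha$ still lies in $u_\beta$ for $\W$-almost all $\beta$.

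Fix a base $\mathcal{B}$ of $\W$ of size at most $\delta$. For $B\in\mathcal{B}$ define
$$
g_B(\alpha)=\min\{n(\beta):\beta\in B,\ \alpha\in u_\beta\}.
$$
Given $f:\omega_2\to\omega$, apply $(*)$ to a model containing the function $\beta\mapsto\sup f[u_\beta]$. We obtain $h$ and $B\in\mathcal{B}$ such that $\sup f[u_\beta]<h(n(\beta))$ for all $\beta\in B$. Then $f<h\circ g_B$, so $f$ is bounded on every fiber of $g_B$. This again contradicts Theorem \ref{nodom}.
\end{proof}

The last step of the next proof adapts the shrinking argument of Shelah's proof of the diamond principle at successor cardinals \cite{Di}. The use of weak normality before it follows Kanamori \cite{Ka}.

\begin{theorem}
\label{succ} The successor case. \newline
If $\nu$ is a successor cardinal, there is no small ultrafilter over $\nu$.
\end{theorem}

\begin{proof}
Let $\nu=\rho^+$, so $2^\rho\leq\delta$, and suppose that there is a small ultrafilter over $\nu$.

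First note that $\Loc(\rho,\nu)$ fails. Otherwise, take a model $M$ and $x\in{}^\nu2\setminus M$, and apply it to $F(\beta)=x\rest\beta$. The set
$$
K=\{y\in{}^\nu2:y\rest\beta\in\Sigma_\beta\text{ for all }\beta\in A\}
$$
belongs to $M$ and contains $x$. Any $\rho$ distinct members of $K$ would have distinct restrictions to some $\beta\in A$, so $|K|<\rho$. Hence $x\in M$, a contradiction.

By Lemmas \ref{clubs}$(b)$ and \ref{loc}$(a)$ it follows that $\fr(\cf(\rho),\nu)>\delta$. Since $\fd(\cf(\rho),\rho)\leq2^\rho\leq\delta$, Theorem \ref{bound} shows that no small ultrafilter over $\nu$ is $\cf(\rho)$-branching. Lemma \ref{clubs}$(a)$ and Claim \ref{branch} now have three consequences:
\begin{itemize}
\item Some small $\W$ over $\nu$ extends the club filter.
\item $\rho$ is singular, as we may take $u_\beta=\beta$.
\item Every regressive function is bounded on a set in $\W$, as we may take singletons for the sets $u_\beta$.
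\end{itemize}

For each limit $\beta<\nu$ fix a cofinal $c_\beta\subseteq\beta$ of size less than $\rho$, and let $c_\beta=\varnothing$ for other $\beta$. For each $\gamma<\nu$ the function $\beta\mapsto\min(c_\beta\setminus\gamma)$ is regressive on a set in $\W$, hence bounded on a set in $\W$. So there are disjoint intervals $I_i\subseteq\nu$, for $i<\nu$, each of which meets $c_\beta$ for $\W$-almost all $\beta$.

Choose increasing models $(M_\varepsilon:\varepsilon<\rho)$, with $\W$, $(c_\beta)_\beta$ and $(I_i)_i$ in $M_0$, and $x_\varepsilon\in{}^\nu2\setminus M_\varepsilon$, so that $(x_\eta:\eta<\varepsilon)\in M_\varepsilon$. For $\alpha<\nu$ let $y_\alpha=(x_\varepsilon\rest\alpha:\varepsilon<\rho)$. As $2^\rho\leq\delta$, each $y_\alpha$ belongs to $M_0$. Cover $\{y_\alpha:\alpha<\nu\}$ by a set $\{z_i:i<\nu\}$, enumerated in $M_0$, of $\rho$-sequences of elements of ${}^{<\nu}2$. Put
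$$
Z_\beta=\{z_i:c_\beta\cap I_i\neq\varnothing\},\qquad h(\beta)=\sup\{\alpha:y_\alpha\in Z_\beta\}.
$$
Then $(Z_\beta:\beta<\nu)\in M_0$ and $|Z_\beta|<\rho$. The function $h$ is unbounded mod $\W$, so it is not regressive on any set in $\W$. Hence there is $B\in\W\cap M_0$ with $h(\beta)\geq\beta$ for all $\beta\in B$.

For $\varepsilon\leq\rho$ let $Z_{\beta,\varepsilon}=\{z\in Z_\beta:z(\eta)\subseteq x_\eta\text{ for all }\eta<\varepsilon\}$. For $\varepsilon<\rho$ let $S_\varepsilon$ be the set of $\beta\in B$ for which the functions $z(\varepsilon)$, with $z\in Z_{\beta,\varepsilon}$, are pairwise compatible. Both $S_\varepsilon$ and $(Z_{\beta,\varepsilon}:\beta<\nu)$ belong to $M_\varepsilon$.

Fix $\beta\in B$. The sets $Z_{\beta,\varepsilon}$ decrease with $\varepsilon$ and $|Z_\beta|<\rho$, so $Z_{\beta,\varepsilon}=Z_{\beta,\varepsilon+1}$ for some $\varepsilon<\rho$. For this $\varepsilon$ we have $\beta\in S_\varepsilon$. Thus $B=\bigcup_{\varepsilon<\rho}S_\varepsilon$, and some $S_\varepsilon$ is unbounded in $\nu$.

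For $\beta\in S_\varepsilon$ let $w_\beta=\bigcup\{z(\varepsilon):z\in Z_{\beta,\varepsilon}\}$, which is a function. Every $y_\alpha$ in $Z_\beta$ lies in $Z_{\beta,\varepsilon}$, and $h(\beta)\geq\beta$, so $w_\beta\rest\beta=x_\varepsilon\rest\beta$. Therefore $x_\varepsilon=\bigcup_{\beta\in S_\varepsilon}w_\beta\rest\beta$ belongs to $M_\varepsilon$, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a small ultrafilter over $\kappa$, so $\kappa\in\{\nu,\nu^+\}$ by Theorem \ref{two}. The cardinal $\nu$ is regular by Claim \ref{tree}, so in either case there is a small ultrafilter over $\nu$, using \cite{KP} if $\kappa=\nu^+$. By Theorem \ref{succ}, $\nu$ is not a successor. The last statement follows because $2^\kappa$ is $\kappa$-covered and $\fu_\kappa\leq2^\kappa$.
\end{proof}

We now drop the standing assumptions on $\delta$ and $\nu$ and draw the consequences. We use the fact that $\cf(\fu_\kappa)>\omega$ for every $\kappa$; see \cite[Theorem 2.1]{GS} and the remark following it.

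\begin{corollary}
\label{ssh} Assume SSH.
\begin{enumerate}
\item[$(a)$] If $\kappa$ is not exceptional, then $\fu_\kappa<2^\kappa$ iff $\cf(\fu_\kappa)\leq\kappa$. In that case $2^\kappa=\fu_\kappa^+$ and $\fu_\kappa\geq\kappa^{+\omega_1}$.
\item[$(b)$] If $\kappa$ is weakly inaccessible and $\cf(\fu_\kappa)>\kappa$, then $2^{<\kappa}\leq\fu_\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\delta=\fu_\kappa$ if $\cf(\fu_\kappa)>\kappa$, and to $\delta=\fu_\kappa^+$ otherwise. Recall that $\cf(2^\kappa)>\kappa$, and that $\kappa^{+\omega_1}$ is the least singular cardinal of uncountable cofinality above $\kappa$.
\end{proof}

The next corollary needs no hypothesis beyond ZFC. In particular, $\aleph_\omega$ is not assumed to be a strong limit.

\begin{corollary}
Let $\kappa\geq\aleph_2$.
\begin{enumerate}
\item[$(a)$] If $\fu_\kappa<\aleph_\omega$ then $\fu_\kappa=2^\kappa$.
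\item[$(b)$] If $\fu_\kappa<\aleph_{\omega_1}$ then $2^\kappa<\aleph_{\omega_4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\kappa$ is not exceptional. For $(a)$, note that $\aleph_m$ is $\aleph_n$-covered when $n<m<\omega$.

For $(b)$ we use the following theorems of Shelah, see \cite{AM}. Take a singular $\mu$ with $\fu_\kappa<\mu<\aleph_{\omega_1}$. Let $\mathfrak{a}=\Reg\cap(\aleph_4,\mu)$ and $\delta=\max{\rm pcf}(\mathfrak{a})$. Then $\delta<\aleph_{\omega_4}$, the set $\mathfrak{b}={\rm pcf}(\mathfrak{a})$ is the interval $\Reg\cap(\aleph_4,\delta]$, and ${\rm pcf}(\mathfrak{b})=\mathfrak{b}$. Moreover, $\cf([\delta]^\sigma,\subseteq)=\max{\rm pcf}(\mathfrak{b}\setminus\sigma^+)=\delta$ whenever $\aleph_4\leq\sigma<\mu$.

For infinite $\sigma<\aleph_4$ the same equality follows, as $\cf([\aleph_4]^\sigma,\subseteq)=\aleph_4$. So $\delta$ is $\kappa$-covered, and $2^\kappa\leq\delta$ by Theorem \ref{main}.
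\end{proof}

The bounds in Corollary \ref{ssh}$(a)$ are attained. The upper bound in the following claim is the argument of Raghavan and Shelah \cite{RS}, which we recall.

\begin{claim}
Assume GCH. Let $\kappa$ be a successor cardinal which is not exceptional, and let $\mathscr{D}$ be a uniform ultrafilter over $\kappa$ modulo which every function into $\omega_1$ is bounded. After adding $\mu=\kappa^{+\omega_1}$ Cohen reals, SSH holds, $\fu_\kappa=\mu$ and $2^\kappa=\mu^+$.
\end{claim}

\begin{proof}
The forcing is ccc, so SSH holds in the extension, and $2^\kappa=\mu^+$ there. Extend $\mathscr{D}$ to an ultrafilter $\U$. Given a name $\dot X$ for a subset of $\kappa$, each statement $\alpha\in\dot X$ is decided by the first $\kappa^{+i(\alpha)}$ Cohen reals, for some $i(\alpha)<\omega_1$. The function $i$ is bounded on some $A\in\mathscr{D}$, so $\dot X\cap A$ lies in the extension by fewer than $\mu$ initial Cohen reals. These intermediate extensions contain $\mu$ subsets of $\kappa$ altogether. Hence $\fu_\kappa\leq\mu$, and Corollary \ref{ssh} gives equality.
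\end{proof}

The hypothesis on $\mathscr{D}$ can be met at any regular cardinal above a strongly compact one. It is also consistent at $\aleph_{\omega+1}$, by Ben-David and Magidor \cite{BM}. In these models $\cf(\fu_\kappa)=\omega_1<\kappa$, which answers \cite[Question 2.2]{GS} positively.

\begin{question}
Is $\fu_{\nu^+}=\nu^{++}<2^{\nu^+}$ consistent for a supercompact cardinal $\nu$?
\end{question}

\section{At singular cardinals}

Let $\lambda>\cf(\lambda)=\theta$. Following \cite{GS}, $\fd_\lambda$ is the cofinality of ${}^\lambda\lambda$ under domination outside a set of size less than $\lambda$. It is proved there that one may replace ${}^\lambda\lambda$ by ${}^\lambda\theta$, and that $\cf(\fd_\lambda)>\lambda$ \cite[Lemma 3.1 and Claim 3.2]{GS}.

Shelah \cite{Sd} showed that $\fd_\lambda=2^\lambda$ if $\alpha^\theta<\lambda$ for all $\alpha<\lambda$. Hayashi \cite{Ha} gave further lower bounds, and observed that Cohen reals force $\fd_\lambda<2^\lambda$ when $\theta>\omega$. Theorem \ref{nodom} shows that, under SSH, a large value of $2^{<\theta}$ is the only obstacle. The second half of the proof is a form of the almost disjoint functions argument of Jech and Prikry \cite{JP}, also used in \cite{Ha}.

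\begin{theorem}
\label{dlambda} Assume SSH, and let $\lambda>\cf(\lambda)=\theta$. \newline
Then $\fd_\lambda=2^\lambda$ iff $2^{<\theta}\leq\fd_\lambda$.
\end{theorem}

\begin{proof}
Let $\delta=\fd_\lambda$, which is $\lambda$-covered. Assume toward a contradiction that $2^{<\theta}\leq\delta<2^\lambda$.

Note that $\fd(\theta,\lambda)\leq\delta$. Indeed, given $f\in{}^\lambda\theta$, dominate the function $(\alpha,\beta)\mapsto f(\alpha)$ on $\lambda\times\lambda$ by some $G$, outside a set of size less than $\lambda$. Then $f(\alpha)\leq\min_\beta G(\alpha,\beta)$ for every $\alpha$.

Work in the setting of Section 3 with $\kappa=\lambda$. The cardinal $\nu$ is regular, so $\theta\leq\nu$ and $\nu^{++}<\lambda$. Theorem \ref{nodom} excludes $\nu=\theta$. Hence $\nu>\theta$, and SSH gives $\cf([\nu]^\theta,\subseteq)=\nu$.

Take a model $M$ and $x\in{}^\nu2\setminus M$. Cover the initial segments of $x$ by some $Y\in M$ of size $\nu$. In $M$, fix a cofinal $\mathcal{C}\subseteq[Y]^\theta$ of size $\nu$ and bijections $e_b:b\to\theta$ for $b\in\mathcal{C}$. As $\fd(\theta,\nu)\leq\delta$, there is $g:\nu\times\mathcal{C}\to\theta$ in $M$ such that $e_b(x\rest\beta)\leq g(\beta,b)$ whenever $x\rest\beta\in b$. Put
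$$
\Sigma_\beta=\{y\in Y:e_b(y)\leq g(\beta,b)\text{ for all }b\in\mathcal{C}\text{ with }y\in b\}.
$$
Any $\theta$ elements of $Y$ lie in a single $b$, where their positions are unbounded. So $|\Sigma_\beta|<\theta$ for each $\beta$. Since $\theta<\nu=\cf(\nu)$, fewer than $\theta$ elements of ${}^\nu2$ have all their initial segments in the corresponding sets $\Sigma_\beta$. These elements form a set in $M$ which contains $x$, so $x\in M$, a contradiction.
\end{proof}

Unlike the covering assumption in Theorem \ref{main}, the use of SSH here is not known to be necessary, and we have not been able to remove it.

\begin{question}
Is Theorem \ref{dlambda} provable in ZFC?
\end{question}

\end{document}
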